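\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}

\title{Matrix minors, power ideals, and the interior polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

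\begin{document}

\begin{abstract}
We show that the $k$th coefficient of the interior polynomial of a bipartite graph is the dimension of the span of the $k\times k$ minors of the matrices that are supported on the graph and have zero row and column sums. The members of this span are characterized by their degrees along cycles. Hence the interior polynomial is the Hilbert series of the algebra in which every cycle, raised to half its length, is set to zero. We prove a counterpart for all subspace arrangements, which gives a short proof of the K\'alm\'an--Postnikov duality theorem. Replacing minors with Pfaffians extends the interior polynomial to non-bipartite graphs. The extension is minor monotone, and its degree is determined by Frank's number of even ears.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A connected bipartite graph $G$, with color classes $A$ and $B$ and edge set $E$, gives rise to the \emph{root polytope}
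\[\cQ_G=\conv\{\,\mathbf 1_a+\mathbf 1_b\mid ab\in E\,\}\subset\R^{A\sqcup B}.\]
Its $h^*$-polynomial $h^*_G$ is called the \emph{interior polynomial} of $G$. It was introduced by K\'alm\'an \cite{Kalman} as a generalization of the specialization $T(x,1)$ of the Tutte polynomial to hypergraphs and polymatroids. The original definition counts activities on one of the two color classes. That the choice of the class does not matter, and that the result is $h^*_G$, is the duality theorem of K\'alm\'an and Postnikov \cite{KP}. For plane graphs, $h^*_G$ is the top of the HOMFLY polynomial of a special alternating link \cite{KM,KP}. K\'alm\'an and T\'othm\'er\'esz extended the polynomial to directed graphs and showed that its coefficients do not increase under deletion and contraction \cite{KTminors}.

In the case of $T(x,1)$, such properties are explained by a canonical vector space. If $H$ is a graph of rank $r$, then $t^rT_H(1/t,1)$ is the Hilbert series of the symmetric algebra of the cycle space of $H$ modulo the powers $C^{|C|}$ of its cycles, and the dual of this quotient is spanned by certain products of linear forms. This is the central case of \emph{zonotopal algebra}; see \cite{PS,AP,HR} and the references there. The aim of this paper is to find the corresponding space for the interior polynomial. It is spanned by determinants.

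Fix an infinite field $\K$. Let $\cF(G)$ be the space of $B\times A$ matrices $\varphi$ over $\K$ in which every row and every column sums to zero, and $\varphi_{ba}=0$ unless $ab\in E$. This is the cycle space of $G$: a cycle $C$ corresponds to the matrix $\chi_C$ whose entries alternate between $1$ and $-1$ along $C$. Each minor of $\varphi$ is a polynomial on $\cF(G)$. We write $\cM_k(G)$ for the span of the $k\times k$ minors, where the empty minor is $1$. For a polynomial $f$ on $\cF(G)$, let $\deg_Cf$ be the degree of $f(\varphi+s\chi_C)$ in $s$, for generic $\varphi$.

\begin{thm}\label{thm:main}
Let $G$ be a connected bipartite graph.
\begin{enumerate}[label=(\roman*)]
\item For every $k$, the coefficient of $t^k$ in $h^*_G$ equals $\dim\cM_k(G)$.
\item A polynomial $f$ on $\cF(G)$ is a linear combination of minors if and only if $\deg_Cf<|C|/2$ for every cycle $C$ of $G$.
\end{enumerate}
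\end{thm}

The proof also produces an explicit basis of determinants, see Proposition \ref{prop:basis}. In dual form, the theorem reads as follows.

\begin{coroll}\label{cor:power}
If $\K$ has characteristic zero, then $h^*_G$ is the Hilbert series of
\[\Sym\cF(G)\big/\bigl(\chi_C^{|C|/2}\bigm| C\text{ is a cycle of }G\bigr).\]
This algebra is isomorphic to the subalgebra of the exterior algebra on the symbols $\xi_v$ $(v\in A\sqcup B)$ generated by the forms $\sum_{ab\in E}\varphi_{ba}\,\xi_a\wedge\xi_b$, where $\varphi\in\cF(G)$.
\end{coroll}

In other words, $h^*_G$ arises from the power ideal of $T_G(x,1)$ by halving all exponents. If $G$ is obtained from $H$ by subdividing every edge, we get back the power ideal of $H$. In general, however, the dual space is not spanned by products of linear forms. For instance, $\cM_2(K_{3,3})$ is spanned by one irreducible quadric. The edge ring of $G$ also has Artinian quotients with Hilbert series $h^*_G$, but they depend on a choice of parameters. The algebra above involves no choices, and it depends only on the cycle matroid of $G$.

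Our second result does the same for every realizable polymatroid. Let $\cU=(U_a)_{a\in A}$ be a finite family of subspaces of a finite dimensional vector space $W$, and let $I_\cU$ be the interior polynomial of its polymatroid (see Section \ref{sec:polymatroid}). Put
\[\cF(\cU)=\Bigl\{(u_a)\in\bigoplus_{a\in A}U_a\Bigm|\sum_{a\in A}u_a=0\Bigr\},\]
and for $C\subseteq A$ let $\cF_C(\cU)$ be the subspace where $u_a=0$ for all $a\notin C$. We regard the $u_a$ as the columns of a matrix, and let $\cM_k(\cU)$ be the span of its $k\times k$ minors.

\begin{thm}\label{thm:arr}
For every subspace arrangement $\cU$, we have
\[I_\cU(t)=\sum_k\dim\cM_k(\cU)\,t^k.\]
A polynomial on $\cF(\cU)$ is a linear combination of minors if and only if its degree along $\cF_C(\cU)$ is less than $|C|$ for every non-empty $C\subseteq A$.
\end{thm}

When all $U_a$ are lines, this is the classical theorem on central zonotopal algebras. For the arrangement associated to either color class of a bipartite graph, the matrices in question are those of $\cF(G)$, or their transposes. Since a matrix and its transpose have the same minors, the duality theorem of \cite{KP} follows at once, with no use of polytopes or triangulations (Corollary \ref{cor:duality}).

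Theorem \ref{thm:main} also tells us what the interior polynomial of a non-bipartite graph should be. For an arbitrary graph $G$, the cycle space can be identified with the space of alternating matrices that are supported on $G$ and have zero row sums. Let $\Pf_k(G)$ be the span of the principal Pfaffians of order $2k$ of these matrices, and set
\[J_G(t)=\sum_k\dim\Pf_k(G)\,t^k.\]
Following Frank \cite{Frank}, let $\eta(G)$ be the least number of edges whose contraction makes the connected graph $G$ factor-critical. If $G$ is $2$-edge-connected, this is the least number of even ears in an ear decomposition.

\begin{thm}\label{thm:pf}
Let $G$ be a graph.
\begin{enumerate}[label=(\roman*)]
\item\label{pf:bip} If $G$ is connected and bipartite, then $J_G=h^*_G$.
\item\label{pf:minor} For every edge $e$, both $J_{G-e}$ and $J_{G/e}$ are coefficientwise at most $J_G$.
\item\label{pf:deg} If $G$ is connected and has $n$ vertices, then $\deg J_G=(n-1-\eta(G))/2$.
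\item\label{pf:cone} If $G$ is the cone over a graph $H$, then the coefficient of $t^k$ in $J_G$ is the number of $2k$-element vertex sets of $H$ that induce a subgraph with a perfect matching.
\end{enumerate}
\end{thm}

Part \ref{pf:minor} is the undirected counterpart of the monotonicity theorems of \cite{KTminors}. The numbers in part \ref{pf:cone} were identified with the coefficients of an interior polynomial by Ohsugi and Tsuchiya \cite{OT} when $H$ is bipartite.

Let us say what we do not prove. The Pfaffian analogue of Theorem \ref{thm:main}(ii) is established here for bipartite graphs, cones, and graphs without a $K_4$ minor, but for general graphs it remains open. Also, for an arbitrary directed graph, minors give only an upper bound on the interior polynomial (Remark \ref{rem:digraph}).

The idea of the proofs is as follows. A polynomial that vanishes on a hyperplane is divisible by the corresponding linear form, and division lowers its degrees along subspaces. This standard device of zonotopal algebra gives upper bounds on dimensions. The difficulty is to choose the hyperplanes so that nothing is lost. For Theorem \ref{thm:arr} we use generic hyperplanes. For Theorem \ref{thm:main} we have to use the edges themselves, in an order dictated by a depth-first search. The trees that the search produces are a variant of the Jaeger trees of \cite{KTBernardi}. In both cases, the matching lower bound comes from block triangular determinants.

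The paper is organized as follows. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:arr} we prove Theorem \ref{thm:arr} and deduce the duality theorem. Section \ref{sec:search} describes the search and derives a formula for $h^*_G$ from it. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:power}, and Section \ref{sec:pf} treats arbitrary graphs.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. After a contraction we remove loops and keep one edge from each parallel class. Connected bipartite graphs are assumed to have at least one edge. For a vector $p$ and a set $X$ of coordinates, $p(X)$ denotes $\sum_{v\in X}p_v$.

\subsection{Degree along a subspace}

Let $L$ be a subspace of a finite dimensional vector space $V$, and let $f\neq0$ be a polynomial on $V$. Choose linear coordinates $(x,y)$ in which $L=\{y=0\}$. The \emph{degree of $f$ along $L$}, denoted by $\deg_Lf$, is its total degree in the variables $x$. Equivalently, it is the largest degree in $s$ of $f(v+sw)$, where $v\in V$ and $w\in L$. We put $\deg_L0=-\infty$. An upper bound on $\deg_L$ defines a graded space of polynomials. We will use the following elementary facts.

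\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\ell\neq0$ is a linear form, then $\deg_L(\ell g)=\deg_Lg+1$ if $\ell|_L\neq0$, and $\deg_L(\ell g)=\deg_Lg$ otherwise.
\item\label{D2} If $V'\subseteq V$ and $L'\subseteq L\cap V'$ are subspaces, then $\deg_{L'}(f|_{V'})\le\deg_Lf$.
\item\label{D3} Let $\pi\colon V\to V''$ be a linear surjection. If $\ker\pi$ is spanned by subspaces along which $g$ has degree at most $0$, then $g=g''\circ\pi$ for a polynomial $g''$. In this case $\deg_{\pi(L)}g''=\deg_Lg$ for all $L$.
\item\label{D4} If $V$ is a space of matrices and all members of $L$ have rank at most $r$, then every minor has degree at most $r$ along $L$.
\end{enumerate}

\subsection{The interior polynomial of a polymatroid}\label{sec:polymatroid}

For an arrangement $\cU=(U_a)_{a\in A}$ and $C\subseteq A$, let $U_C=\sum_{a\in C}U_a$ and $\rho(C)=\dim U_C$. A \emph{base} of $\cU$ is a vector $x\in\Z_{\ge0}^A$ such that $x(C)\le\rho(C)$ for all $C$, and $x(A)=\rho(A)$. Bases exist, and they have the exchange property \cite{HH}: if $x$ and $x'$ are bases with $x_a>x'_a$, then $x-\mathbf 1_a+\mathbf 1_b$ is a base for some $b\ne a$.

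Fix a linear order on $A$. An element $a$ is \emph{internally inactive} for the base $x$ if $x-\mathbf 1_a+\mathbf 1_b$ is a base for some $b<a$. The \emph{interior polynomial} \cite{Kalman} is
\[I_\cU(t)=\sum_{x\text{ a base}}t^{\#\{a\,\mid\,a\text{ is internally inactive for }x\}}.\]
It does not depend on the order; this will also follow from our proof.

Let $G$ be a connected bipartite graph. For $a\in A$, let $U_a\subseteq\K^B$ consist of the vectors that are supported on the neighbors of $a$ and have sum zero. The bases of this arrangement are the \emph{hypertrees} of $G$ on $A$, that is, the vectors $(\deg_T(a)-1)_{a\in A}$ for spanning trees $T$ of $G$ \cite{Kalman}. We write $I_{G,A}$ for its interior polynomial and define $I_{G,B}$ in the same way.

\subsection{The root polytope}

For an edge $e=ab$, put $\mathbf x_e=\mathbf 1_a+\mathbf 1_b$. If $G$ has $n$ vertices, then $\cQ_G$ has dimension $n-2$, and $h^*_G$ is defined by
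\begin{equation}\label{eq:ehr}
\sum_{k\ge0}|k\cQ_G\cap\Z^{A\sqcup B}|\,t^k=\frac{h^*_G(t)}{(1-t)^{n-1}}.
\end{equation}
The vectors $\mathbf x_e$ that belong to a spanning tree are linearly independent. Removing leaves one at a time shows that an integer vector in their span has integer coefficients.

Changing the signs of the $A$-coordinates turns $\cQ_G$ into the root polytope of the digraph in which all edges point from $A$ to $B$. The extended root polytope of that digraph is a lattice pyramid over it, so $h^*_G$ is its interior polynomial in the sense of \cite{KTminors}.

\section{Subspace arrangements and the duality theorem}\label{sec:arr}

Let $\cP_k(\cU)$ be the space of homogeneous polynomials of degree $k$ on $\cF(\cU)$ whose degree along $\cF_C(\cU)$ is less than $|C|$ for every non-empty $C\subseteq A$. A matrix in $\cF_C(\cU)$ has at most $|C|$ non-zero columns, and they sum to zero. By \ref{D4} we thus have
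\begin{equation}\label{eq:MinP}
\cM_k(\cU)\subseteq\cP_k(\cU).
\end{equation}
Note that $\cM_k(\cU)$ is the span of the functions $\det(\lambda_i(u_{a_j}))_{i,j=1}^k$, where $\lambda_i\in W^*$ and $a_j\in A$. In particular, it does not depend on a choice of basis in $W$.

\begin{proof}[Proof of Theorem \ref{thm:arr}]
We show that $\cM_k(\cU)=\cP_k(\cU)$, and that the dimension of this space is the coefficient of $t^k$ in $I_\cU$. We use induction on $|A|+\sum_a\dim U_a$. The case $A=\varnothing$ is trivial. Otherwise, let $a$ be the largest element of $A$, and let $d=\dim U_a$.

Suppose first that $U_a\cap U_{A-a}=0$. Then $u_a=0$ on $\cF(\cU)$. Every base has $x_a=d$, so $a$ is never inactive. Hence removing $a$ changes none of $\cM_k$, $\cP_k$, and $I_\cU$, and we are done by induction.

Now let $U_a\cap U_{A-a}\neq0$. As $\K$ is infinite, there is an $\ell\in U_a^*$ such that
\begin{equation}\label{eq:generic}
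\text{for all }C\subseteq A-a,\text{ if }U_a\cap U_C\ne0,\text{ then }\ell\text{ does not vanish on }U_a\cap U_C.
\end{equation}
Let $\cU'$ be obtained from $\cU$ by replacing $U_a$ with $\ker\ell$. Let $\cU''$ consist of the images of the subspaces $U_b$, $b\ne a$, in $W/U_a$.

\smallskip
\emph{The polynomials.} By \eqref{eq:generic}, for $C\subseteq A-a$ the rank function of $\cU'$ satisfies $\rho'(C)=\rho(C)$ and
\[\rho'(C+a)=\min\{\rho(C+a),\,\rho(C)+d-1\}.\]
Moreover $\rho'(A)=\rho(A)$. So the bases of $\cU'$ are the bases of $\cU$ with $x_a<d$, and they have the same inactive elements in both arrangements. The rank function of $\cU''$ is $\rho(C+a)-d$, so the bases of $\cU$ with $x_a=d$ correspond to the bases of $\cU''$. This correspondence preserves the activity of each $b\neq a$, because $a$ is the largest element. Furthermore, $a$ is inactive for every base with $x_a=d$, as we see by applying the exchange property to it and a base of $\cU'$. Therefore
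\begin{equation}\label{eq:recI}
I_\cU=I_{\cU'}+t\,I_{\cU''}.
\end{equation}

\smallskip
\emph{The upper bound.} Regard $\ell$ as the linear form $(u_b)\mapsto\ell(u_a)$ on $\cF(\cU)$. It is not zero, and its kernel is $\cF(\cU')$. By \ref{D2}, restriction maps $\cP_k(\cU)$ to $\cP_k(\cU')$. Let $f=\ell g$ be in the kernel of this map. We claim that
\begin{equation}\label{eq:degg}
\deg_{\cF_{C+a}(\cU)}g<|C|\quad\text{for all non-empty }C\subseteq A-a.
\end{equation}
If $\ell$ does not vanish on $\cF_{C+a}(\cU)$, this follows from \ref{D1}. The projection of $\cF_{C+a}(\cU)$ to $U_a$ is $U_a\cap U_C$. So if $\ell$ does vanish, then \eqref{eq:generic} gives $\cF_{C+a}(\cU)=\cF_C(\cU)$, and \eqref{eq:degg} follows from the bound on $f$ along $\cF_C(\cU)$.

Let $\pi\colon\cF(\cU)\to\cF(\cU'')$ be the map that drops $u_a$ and reduces the other columns modulo $U_a$. It maps $\cF_{C+a}(\cU)$ onto $\cF_C(\cU'')$ for every $C\subseteq A-a$, and its kernel is spanned by the subspaces $\cF_{\{a,b\}}(\cU)$. By \eqref{eq:degg} and \ref{D3}, we have $g=g''\circ\pi$ with $g''\in\cP_{k-1}(\cU'')$. Hence
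\begin{equation}\label{eq:upper}
\dim\cP_k(\cU)\le\dim\cP_k(\cU')+\dim\cP_{k-1}(\cU'').
\end{equation}

\smallskip
\emph{The lower bound.} Restriction maps $\cM_k(\cU)$ onto $\cM_k(\cU')$. The pullback under $\pi$ of a minor of $\cU''$ has the form $\det(\lambda_i(u_{b_j}))_{i,j=1}^{k-1}$, where all $\lambda_i$ vanish on $U_a$. Add to this determinant the column $u_a$, and the row given by an extension of $\ell$ to $W$. The new column has $\ell(u_a)$ as its only non-zero entry. So the kernel of the restriction contains $\ell\cdot\pi^*\cM_{k-1}(\cU'')$, and
\begin{equation}\label{eq:lower}
\dim\cM_k(\cU)\ge\dim\cM_k(\cU')+\dim\cM_{k-1}(\cU'').
\end{equation}

By induction and \eqref{eq:recI}, the right hand sides of \eqref{eq:upper} and \eqref{eq:lower} both equal the coefficient of $t^k$ in $I_\cU$. Together with \eqref{eq:MinP}, this completes the proof.
\end{proof}

We obtain the following known theorem as a consequence.

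\begin{coroll}[\cite{KP}]\label{cor:duality}
For every connected bipartite graph $G$, we have $I_{G,A}=I_{G,B}$.
\end{coroll}

\begin{proof}
For the arrangement of Section \ref{sec:polymatroid}, $\cF(\cU)$ is exactly $\cF(G)$. Exchanging the roles of $A$ and $B$ transposes the matrices. By Theorem \ref{thm:arr}, both polynomials equal $\sum_k\dim\cM_k(G)\,t^k$.
\end{proof}

Combined with Theorem \ref{thm:main}, whose proof is independent of this section, we also recover the identity $I_{G,A}=h^*_G$ of \cite{KP}.

\section{Search trees and a formula for the $h^*$-polynomial}\label{sec:search}

Theorem \ref{thm:arr} imposes degree bounds along entire subspaces $\cF_C$. To get by with single cycles, we need a different argument. In this section and the next, $G$ is a connected bipartite graph.

\subsection{The search}

Fix a root $r\in A$ and a linear order on $E$. We perform a depth-first search from $r$, during which each edge gets \emph{processed} by being either \emph{traversed} or \emph{discarded}. Let $Z$ denote the set of edges discarded so far.

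If all edges at the current vertex $v$ have been processed, we return to the parent of $v$, or stop if $v=r$. Otherwise let $e=vw$ be the first unprocessed edge at $v$. We act according to the following rules; traversing $e$ makes $w$ the current vertex.
\begin{enumerate}[label=(\alph*)]
\item\label{ra} If $v\in B$, we traverse $e$ if $w$ has not been visited. If $w$ has been visited, the search \emph{fails}.
\item\label{rb} If $v\in A$ and $w$ has been visited, we discard $e$.
\item\label{rc} If $v\in A$, the vertex $w$ has not been visited, and $e$ is a bridge of $G-Z$, we traverse $e$.
\item\label{rd} If $v\in A$, the vertex $w$ has not been visited, and $e$ is not a bridge of $G-Z$, we may either discard $e$ or traverse it. In the latter case we call $e$ a \emph{chosen} edge.
\end{enumerate}

The graph $G-Z$ stays connected throughout. Hence if the search stops without failing, the traversed edges form a spanning tree $T=G-Z$.

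\begin{defn}
The spanning trees obtained in this way are called \emph{search trees}. A search tree $T$ determines the run that produced it, and we write $\ch(T)$ for the number of chosen edges in that run.
\end{defn}

\begin{ex}
Let $G$ be the four-cycle $r,b,a,b'$, where $rb$ is the first edge. If we discard $rb$, the rest of the run is forced. If we choose $rb$, we arrive at $a$ and have to discard $ab'$, since choosing it leads to failure at $b'$. So there are two search trees, with $0$ and $1$ chosen edges, respectively.
\end{ex}

Every cycle of $G$ splits into two perfect matchings, which we call its \emph{halves}.

\begin{lemma}\label{lem:cycle}
Suppose that at some stage of the search, the edge $e=vw$ under consideration leads to a visited vertex $w$. Then $G-Z$ contains a cycle $C$ through $e$, with a half $C^+$ that contains all chosen edges of $C$, such that the following hold. If $v\in B$, then $C^+$ consists of chosen edges. If $v\in A$, then $C^+$ consists of $e$ and chosen edges.
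\end{lemma}

\begin{proof}
A visited vertex with an unprocessed edge lies on the tree path from $r$ to $v$. So $w$ is an ancestor of $v$. Let $C$ run from $w$ down the tree to $v$ and return along $e$. Let $C^+$ be the set of edges that $C$ passes from $A$ to $B$. Chosen edges are traversed from $A$ to $B$, so those on $C$ lie in $C^+$. Conversely, a tree edge in $C^+$ lies on a cycle of $G-Z$, so it was not a bridge when it was traversed. Thus it is a chosen edge.
\end{proof}

For a chosen edge $f$ of a search tree $T$, let $X_f$ be the vertex set of the component of $T-f$ that does not contain $r$. Let $Z_f$ be the set of edges that were discarded before $f$ was traversed.

\begin{lemma}\label{lem:subtree}
Apart from $f$, every edge of $G-Z_f$ that is incident to $X_f\cap B$ has both endpoints in $X_f$.
\end{lemma}

\begin{proof}
Let $g=ab\neq f$ be such an edge, with $b\in X_f\cap B$. The vertex $b$ is not visited before $f$ is traversed, and $g\notin Z_f$, so $g$ is processed after $f$. It is processed before the search leaves $b$ for the last time, hence at a moment when the current vertex is in $X_f$. If that vertex is $a$, we are done. If it is $b$, then by rule \ref{ra} the edge $g$ is traversed, and $a$ is a child of $b$.
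\end{proof}

\subsection{The formula}

The next statement is a version of the Jaeger tree dissection of \cite{KTBernardi}. We include a proof because our trees are defined differently.

\begin{prop}\label{prop:hstar}
We have $h^*_G(t)=\sum_Tt^{\ch(T)}$, where $T$ runs over the search trees.
\end{prop}

\begin{proof}
Let $p$ be a point of the cone spanned by the vectors $\mathbf x_e$. We show that there is exactly one search tree $T$ such that $p=\sum_{e\in T}\lambda_e\mathbf x_e$, where $\lambda_e\ge0$ for all $e$ and $\lambda_f>0$ for all chosen edges $f$. For integer $p$ the $\lambda_e$ are integers. So $T$ contributes $t^{\ch(T)}/(1-t)^{n-1}$ to the left hand side of \eqref{eq:ehr}, and the proposition follows.

For existence, start with the non-empty polytope $\Lambda$ of all $\lambda\in\R_{\ge0}^E$ with $\sum\lambda_e\mathbf x_e=p$. Run the search. Whenever an edge $e$ is considered under rule \ref{rb} or \ref{rd}, replace $\Lambda$ with its face on which $\lambda_e$ is minimal. Under rule \ref{rd}, discard $e$ if the minimum is $0$, and choose it otherwise.

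We claim that the search never fails, and that under rule \ref{rb} the minimum is always $0$. If not, take $\lambda$ in the current $\Lambda$, and take $C$ and $C^+$ from Lemma \ref{lem:cycle}. Then $\lambda$ is positive on $C^+$, and a minimization took place at every edge of $C^+$. Let $f$ be the first of these edges. Decrease $\lambda$ on $C^+$ and increase it on $C-C^+$ by the same small amount. The result $\lambda'$ is non-negative and represents $p$. The edges at which we minimized before $f$ are discarded or chosen, so none of them is on $C$. Hence $\lambda'$ belongs to the polytope over which $\lambda_f$ was minimized. Since $\lambda'_f<\lambda_f$, this is a contradiction. Thus the run ends with a search tree $T$, and the final $\lambda$ vanishes outside $T$ and is positive on the chosen edges.

For uniqueness, suppose that $p$ has representations $\lambda$ and $\lambda'$ as above, for two different search trees $T$ and $T'$. The two runs agree up to an edge $f$ that is, say, chosen for $T$ and discarded for $T'$. Let $X=X_f$ be defined by $T$. Since $f$ is the only edge of $T$ leaving $X$, we have
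\[p(X\cap B)-p(X\cap A)=\lambda_f>0.\]
On the other hand, $\lambda'$ is supported on $G-Z_f-f$. By Lemma \ref{lem:subtree}, every edge of this graph that meets $X\cap B$ also meets $X\cap A$. So $p(X\cap B)\le p(X\cap A)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and a basis of determinants}\label{sec:proof}

Let $\cP_k(G)$ be the space of homogeneous polynomials $f$ of degree $k$ on $\cF(G)$ such that $\deg_Cf<|C|/2$ for every cycle $C$. The matrix $\chi_C$ has $|C|/2$ non-zero columns, and they sum to zero. By \ref{D4}, we have $\cM_k(G)\subseteq\cP_k(G)$.

For an edge $e=ab$ we abbreviate $\varphi_{ba}$ to $\varphi_e$. If $e$ is not a bridge of $G-Z$, then $\varphi_e$ is a non-zero linear form on $\cF(G-Z)$, with kernel $\cF(G-Z-e)$.

\begin{prop}\label{prop:upper}
The dimension of $\cP_k(G)$ is at most the number of search trees $T$ with $\ch(T)=k$.
\end{prop}

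\begin{proof}
For disjoint edge sets $Z$ and $S$, let $\cP_k(Z,S)$ be the space of homogeneous polynomials $f$ of degree $k$ on $\cF(G-Z)$ such that
\[\deg_Cf<|C|/2-|C\cap S|\quad\text{for every cycle }C\text{ of }G-Z.\]
This space is $0$ if $S$ contains a half of some cycle of $G-Z$. If $e\notin Z\cup S$ is not a bridge of $G-Z$, then by \ref{D1} and \ref{D2} we have an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\cP_{k-1}(Z,S+e)\xrightarrow{\ \cdot\varphi_e\ }\cP_k(Z,S)\longrightarrow\cP_k(Z+e,S),
\end{equation}
where the last map is restriction.

Consider a stage of the search at which $Z$ is the set of discarded edges and $S$ is the set of chosen edges. We claim that $\dim\cP_k(Z,S)$ is at most the number of ways to complete the run to a search tree, choosing exactly $k$ further edges. We use backward induction along the runs.

If the search has stopped with a search tree, then $\cF(G-Z)=0$ and the claim is clear. If it fails, then $\cP_k(Z,S)=0$ by Lemma \ref{lem:cycle}. Under rule \ref{rb}, the same lemma gives $\cP_{k-1}(Z,S+e)=0$, so by \eqref{eq:exact} the space $\cP_k(Z,S)$ embeds in $\cP_k(Z+e,S)$. Under rule \ref{rd}, the two outer terms of \eqref{eq:exact} belong to the two ways of continuing. All other steps leave $Z$ and $S$ unchanged. This proves the claim, and the case $Z=S=\varnothing$ is the proposition.
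\end{proof}

Now let $T$ be a search tree, with chosen edges $f_1,\dots,f_k$ listed in the order in which they were traversed. Put $X_i=X_{f_i}$, and define the $k\times k$ matrix $N_T$ of linear forms on $\cF(G)$ by
\[(N_T)_{ij}=\sum_{a\in X_i\cap A}\ \sum_{b\in X_j\cap B}\varphi_{ba}.\]
By the Cauchy--Binet formula, $\det N_T\in\cM_k(G)$.

\begin{prop}\label{prop:basis}
The polynomials $\det N_T$, where $T$ runs over the search trees, are linearly independent.
\end{prop}

\begin{proof}
Let $N_T^{>s}$ be the submatrix of $N_T$ formed by the rows and columns with indices greater than $s$. We first show that
\begin{equation}\label{eq:factor}
\det N_T^{>j-1}=-\varphi_{f_j}\cdot\det N_T^{>j}\quad\text{on }\cF(G-Z_{f_j}).
\end{equation}
Call an index $i\ge j$ \emph{inner} if $X_i\subseteq X_j$, and \emph{outer} otherwise. For outer $l$, the set $X_l$ is disjoint from $X_j$. It does not contain the endpoint of $f_j$ in $A$ either, as that vertex was visited earlier. So by Lemma \ref{lem:subtree}, no edge of $G-Z_{f_j}$ joins $X_l\cap A$ to $X_j\cap B$. It follows that $(N_T)_{li}=0$ whenever $l$ is outer and $i$ is inner. Hence both determinants in \eqref{eq:factor} are products of an inner and an outer block, and the outer blocks coincide.

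For $b\in X_j\cap B$, the row of $\varphi$ indexed by $b$ sums to zero. By Lemma \ref{lem:subtree} again, $\sum_{a\in X_j\cap A}\varphi_{ba}$ equals $-\varphi_{f_j}$ if $b$ is an endpoint of $f_j$, and it equals $0$ otherwise. That endpoint does not belong to $X_i$ for any $i>j$. Thus in the inner block, row $j$ has $-\varphi_{f_j}$ on the diagonal and zeros elsewhere. This proves \eqref{eq:factor}.

Now consider a stage of the search with discarded set $Z$ and with $s$ chosen edges. We claim that the polynomials $\det N_T^{>s}$, for the search trees $T$ whose runs pass through this stage, have linearly independent restrictions to $\cF(G-Z)$. Once more we use backward induction. At the end of a run there is either no such tree, or a single one with the constant polynomial $1$. When an edge is discarded under rule \ref{rb}, independence on the smaller space implies independence on the larger one.

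It remains to treat an edge $e$ considered under rule \ref{rd}. Take a linear relation among our polynomials and restrict it to the hyperplane $\varphi_e=0$. By \eqref{eq:factor}, the terms of the trees that choose $e$ vanish there. So by induction the trees that discard $e$ have coefficient zero. Divide what is left of the relation by $\varphi_e$. By \eqref{eq:factor} and induction, the remaining coefficients are zero as well. The claim at the initial stage is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:hstar}, the number of search trees with $k$ chosen edges is the coefficient $h^*_k$ of $t^k$ in $h^*_G$. Propositions \ref{prop:basis} and \ref{prop:upper} give
\[h^*_k\le\dim\cM_k(G)\le\dim\cP_k(G)\le h^*_k.\]
So equality holds throughout, and the determinants $\det N_T$ with $\ch(T)=k$ form a basis of $\cM_k(G)=\cP_k(G)$.
\end{proof}

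\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $\Sym\cF(G)$ act on polynomials by differentiation. In characteristic zero, this identifies the homogeneous polynomials of degree $k$ with the dual of $\Sym^k\cF(G)$. The annihilator of the degree $k$ part of the ideal $(\chi_C^{|C|/2})$ is $\cP_k(G)$, which gives the Hilbert series.

Next, consider the algebra homomorphism that sends $\varphi$ to $\omega_\varphi=\sum\varphi_{ba}\,\xi_a\wedge\xi_b$. The non-zero coordinates of $\omega_\varphi^k$ are $\pm k!$ times the $k\times k$ minors of $\varphi$. Since the powers $\varphi^k$ span $\Sym^k\cF(G)$, the annihilator of the degree $k$ part of the kernel is $\cM_k(G)$. By Theorem \ref{thm:main}, the kernel is therefore our ideal.
\end{proof}

\begin{ex}
A matrix in $\cF(K_{m,n})$ is determined by an arbitrary $(m-1)\times(n-1)$ corner. The minors of the corner are linearly independent and span all the others. We recover the well known formula $h^*_{K_{m,n}}=\sum_k\binom{m-1}{k}\binom{n-1}{k}t^k$.
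\end{ex}

\begin{remark}
Let $G$ be the Seifert graph of a positive special alternating link diagram, and let $b_1$ be its first Betti number. By \cite[Corollary 1.2]{KP}, the coefficient of $z^{b_1}$ in the HOMFLY polynomial is $v^{b_1}h^*_G(v^2)$, where parallel edges may be removed in computing $h^*_G$. So the coefficient of $v^{b_1+2k}z^{b_1}$ is the number of linearly independent $k\times k$ minors of the cycle space.
\end{remark}

\begin{remark}\label{rem:digraph}
Let $D$ be a weakly connected digraph without loops. Form a bipartite graph $G$ with two copies $v^-$, $v^+$ of each vertex $v$, an edge $v^-v^+$ for each $v$, and an edge $u^-v^+$ for each arc $\overrightarrow{uv}$. Orient the edges toward the vertices $v^+$. Contracting all edges $v^-v^+$ gives back $D$, so by the contraction theorem of \cite{KTminors} we have $h^*_D\le h^*_G$ coefficientwise. Up to sign and transposition, $\cF(G)$ consists of the weighted Laplacians of the circulations of $D$. Hence the $k$th coefficient of $h^*_D$ is at most the dimension of the span of the $k\times k$ minors of these Laplacians. By the examples in \cite{KTminors}, equality holds for bidirected complete graphs, but not for the bidirected four-cycle.
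\end{remark}

\section{Graphs that are not bipartite}\label{sec:pf}

In this section $G$ is an arbitrary graph on the vertex set $V$. We now let $\cF(G)$ denote the space of alternating $V\times V$ matrices $\varphi$ with zero row sums, in which $\varphi_{uv}=0$ unless $uv$ is an edge. An oriented cycle $C$ defines $\chi_C\in\cF(G)$, with entry $1$ at $(u,v)$ and $-1$ at $(v,u)$ for each of its arcs $\overrightarrow{uv}$. These matrices span $\cF(G)$. For bipartite $G$, taking the $B\times A$ block identifies this space with the earlier one.

We view $\varphi$ as a bilinear form on $\K^V$, whose radical contains the constant vectors. The expansion $\Pf(X^{T}\varphi X)=\sum_U\det(X_U)\Pf(\varphi_U)$ shows that $\Pf_k(G)$ is the span of all functions
\[\Pf\bigl(\varphi(\alpha_i,\alpha_j)\bigr)_{i,j=1}^{2k},\qquad\alpha_1,\dots,\alpha_{2k}\in\K^V.\]
For an edge $e=uv$, restricting the form to the hyperplane $\{\alpha_u=\alpha_v\}$ gives a linear map $\cF(G)\to\cF(G/e)$. It is surjective, since every cycle of $G/e$ lifts to a cycle of $G$.

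As before, let $\cP_k(G)$ consist of the homogeneous polynomials of degree $k$ with $\deg_Cf<|C|/2$ for all cycles $C$. The rank of $\chi_C$ is less than $|C|$, and the square of a Pfaffian is a determinant. So \ref{D4} yields
\[\Pf_k(G)\subseteq\cP_k(G).\]

\begin{proof}[Proof of Theorem \ref{thm:pf}]
\ref{pf:bip} For bipartite $G$, the non-zero principal Pfaffians are, up to sign, the non-zero minors of the $B\times A$ block. Now apply Theorem \ref{thm:main}.

\ref{pf:minor} Restriction maps $\Pf_k(G)$ onto $\Pf_k(G-e)$. Pullback along the surjection $\cF(G)\to\cF(G/e)$ embeds $\Pf_k(G/e)$ in $\Pf_k(G)$.

\ref{pf:deg} The degree of $J_G$ is half of the largest rank $\varrho(G)$ of a matrix in $\cF(G)$. We have to show that $\varrho(G)=n-1-\eta(G)$. The link between $\eta$ and the coranks of alternating forms goes back to Szegedy and Szegedy \cite{SzSz}; we give a direct argument.

First let $G$ be factor-critical, with $n>1$. By Lov\'asz's theorem \cite{Lovasz}, it has an ear decomposition in which all ears are odd. So there is an odd cycle $C$ such that $G/C$ is factor-critical. By induction, some $\varphi\in\cF(G)$ induces a form of corank one on $G/C$. The radical of $\chi_C$ consists of the vectors that are constant on $C$. Modulo the constant vectors, $\varphi$ is non-degenerate on this radical. Hence $\varphi+s\chi_C$ has rank $n-1$ for generic $s$. For general $G$, contracting $\eta(G)$ suitable edges and lifting such a form gives $\varrho(G)\ge n-1-\eta(G)$.

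Conversely, let $\varphi$ have rank $\varrho(G)$. If this is less than $n-1$, the radical contains a non-constant vector $z$. As $G$ is connected, there is an edge $uv$ with $z_u\neq z_v$. The hyperplane $\{\alpha_u=\alpha_v\}$ is complementary to $z$, so the form induced on $G/uv$ has the same rank. After $n-1-\varrho(G)$ such contractions, we have a graph $G'$ and a form whose radical consists of the constant vectors. Deleting any one row and the corresponding column leaves a matrix with non-zero Pfaffian. So $G'$ minus any vertex has a perfect matching, which means that $G'$ is factor-critical. Thus $\eta(G)\le n-1-\varrho(G)$.

\ref{pf:cone} Let $r$ be the apex. The entries of $\varphi$ on the edges of $H$ are coordinates on $\cF(G)$. If $U\subseteq V(H)$ has a perfect matching, then $\Pf(\varphi_U)\ne0$, and these Pfaffians involve pairwise disjoint sets of monomials. So $\dim\Pf_k(G)$ is at least the stated number. It suffices to show that $\dim\cP_k(G)$ is at most that number.

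Let $f\in\cP_k(G)$. The triangles through $r$ show that $f$ has degree at most one in each coordinate. The four-cycles through $r$ then show that no monomial of $f$ contains two adjacent edges. So the monomials of $f$ correspond to matchings of $H$. Let $C$ be a cycle of length $2j$ in $H$, with halves $M_1$ and $M_2$. The coefficient of $s^j$ in $f(\varphi+s\chi_C)$ is $\pm\partial_{M_1}f\pm\partial_{M_2}f$, and it vanishes. Hence two matchings that differ by switching along one cycle have the same coefficient in $f$, up to sign. Any two perfect matchings of a set $U$ are connected by such switches. So $f$ is determined by one coefficient for each such $U$.
\end{proof}

For example, $J_{K_n}=\sum_k\binom{n-1}{2k}t^k$. The proof of part \ref{pf:cone} showed that $\Pf_k(G)=\cP_k(G)$ for cones, and by Theorem \ref{thm:main} the same holds for connected bipartite graphs. Here is one more class.

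\begin{prop}\label{prop:sp}
If $G$ has no $K_4$ minor, then $\Pf_k(G)=\cP_k(G)$ for all $k$.
\end{prop}

\begin{proof}
We use induction on the number of vertices. The graph has a vertex $m$ of degree at most two. If $m$ lies on no cycle, deleting it changes neither space. Otherwise, let $u$ and $v$ be its neighbors, and put $G'=G-m$ and $G''=G/\{um,mv\}$.

The kernel of $\varphi_{mu}$ is $\cF(G')$. If $f=\varphi_{mu}g\in\cP_k(G)$, then $\deg_Cg<|C|/2-1$ for the cycles through $m$, and $\deg_Cg<|C|/2$ for the others. The kernel of $\cF(G)\to\cF(G'')$ is spanned by the triangles and four-cycles through $m$, so $g$ descends to $\cF(G'')$ by \ref{D3}. Each cycle of $G''$ lifts either to a cycle of the same length, or to a cycle through $m$ that is longer by two. Hence $g$ descends to a member of $\cP_{k-1}(G'')$, and
\[\dim\cP_k(G)\le\dim\cP_k(G')+\dim\cP_{k-1}(G'').\]

On the other hand, if $\alpha\in\K^V$ is constant on $\{u,m,v\}$, then $\varphi(\mathbf 1_m,\alpha)=0$. So adding $\mathbf 1_m$ and $\mathbf 1_u$ to a list of such vectors multiplies their Pfaffian by $\varphi_{mu}$. Since restriction maps $\Pf_k(G)$ onto $\Pf_k(G')$, we obtain
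\[\dim\Pf_k(G)\ge\dim\Pf_k(G')+\dim\Pf_{k-1}(G'').\]
By induction the two right hand sides agree, and the claim follows.
\end{proof}

\begin{question}
Does $\Pf_k(G)=\cP_k(G)$ hold for every graph $G$?
\end{question}

A positive answer would make $J_G$ the Hilbert series of the quotient by the powers $\chi_C^{\lceil|C|/2\rceil}$, in characteristic zero. In particular, $J_G$ would be an invariant of the cycle matroid.

\end{document}
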